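\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tp}{\tilde p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

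\begin{document}

\title{Weak Solutions in Nonlinear Poroelasticity\\ with Vanishing Permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the quasi-static Biot system with a permeability that depends on the porosity and vanishes when the pores close, as it does for Carman--Kozeny and capillary media. The available existence theory requires the permeability to be bounded below by a positive constant. We remove this hypothesis. For degeneracy of any polynomial order we construct global weak solutions with nonnegative porosity. The data may be large, the initial state may contain dry regions, and the constituents may be compressible or incompressible. No viscosity is added and the coupling is not assumed weak. On the drained part of the boundary the solutions obey a complementarity condition between porosity and pressure. We prove that this condition cannot be strengthened to the usual Dirichlet condition, which fails in finite time under smooth loads. We also prove weak--strong uniqueness. The main tool is a weighted estimate for the inverse of the pressure-to-dilation map, through which the degenerate dissipation controls boundary traces.
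\vskip.25cm
\noindent{\em 2020 AMS}: 35K65, 35M13, 35D30, 35A01, 74F10, 76S05
\end{abstract}

\section{Introduction}

Slow flow through a saturated, deformable porous body is described by the quasi-static Biot system \cite{biot,show}. For a homogeneous isotropic skeleton with displacement $\bu$ and pore pressure $p$, it reads
\begin{equation}\label{intro}
\begin{cases}
-\mu\Delta\bu-(\lambda+\mu)\nabla(\nabla\cdot\bu)+\nabla p=\bF,\\
\phi_t-\nabla\cdot[k(\phi)(\nabla p-\bg)]=S,\qquad \phi=\phi_r+c_0p+\nabla\cdot\bu .
\end{cases}
\end{equation}
Here $\lambda,\mu$ are the Lam\'e parameters and $c_0\ge0$ is the storage coefficient, which is zero for incompressible constituents. The Biot--Willis constant has been scaled to one. The porosity $\phi$ is the fluid content per unit reference volume, and $\phi_r$ is its value at rest. The data $\bF$, $\bg$ and $S$ are a body force, the weight of the fluid, and a fluid source.

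In soft tissues and gels the permeability $k$ varies strongly with the porosity. The usual laws are quadratic for beds of capillaries, and of Carman--Kozeny type, hence cubic near $\phi=0$, for packed particles \cite{bgsw,bmw}. In both cases $k(0)=0$. This is the property that should stop the fluid content from becoming negative. The existence theorems for \eqref{intro} in \cite{cao,bgsw,bw,bmw} assume instead that $0<k_1\le k\le k_2$. They therefore apply to truncated laws, and they give no sign for $\phi$.

Without the lower bound, the energy controls only $\sqrt{k(\phi)}\,\nabla p$. In the interior this is not a serious loss. The pressure is a positive multiple of $\phi$, plus a harmonic function, plus data, so that \eqref{intro} is locally a porous medium equation with drift. The difficulty lies at the boundary. There the harmonic function is a nonlocal term of the same order as $\phi$, and the energy bounds it only in $L^2$. Thus the energy estimate does not by itself prevent concentration at the boundary, nor does it provide a trace on which to impose $p=0$.
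\vskip.2cm

\noindent{\bf Main Contributions.} We establish global existence for \eqref{intro} with vanishing permeability. Our starting point is the method developed by Bociu, Muha and Webster \cite{bmw} for uniformly positive $k$. They eliminate $\bu$ through the pressure-to-dilation map $B$, and invert $B$ modulo constants by means of a Stokes problem. Combining this with mollification in time, they obtain uniqueness when the permeability is frozen, and then apply Schauder's theorem. Each of these devices is used below.

The new ingredient is a quantitative property of the inverse map. We write it as $M_0I+R$, where $M_0>0$ is a constant and $R$ has harmonic range. Let $d$ be the distance to the boundary. In the seminorm $(\int d\,|\nabla\cdot|^2)^{1/2}$, an integral identity bounds $R$ by $\frac{\mu}{\lambda+2\mu}M_0$, up to lower order terms. This is less than $M_0$ for every physical choice of the Lam\'e parameters. The weight $d$ just fails to give traces, but we show that the strict inequality persists for the weights $d^a$ with $a<1$ close to $1$. We then split the porosity at a level $d^\gamma$. Above this level the dissipation dominates the weighted seminorm. Below it, the porosity is so small that its image under $R$ is under control.
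\\[.1cm]
\noindent{\bf In summary}, we prove: (i) global existence of weak solutions with $\phi\ge0$, for sealed, drained and mixed boundaries, where the drained condition takes the form $\min\{\phi,p\}=0$; (ii) weak--strong uniqueness in this class; and (iii) that large smooth loads close the pores on almost all of the drained boundary, so that global existence is false for the condition $p=0$.

\section{Main Results and Discussion}

\subsection{PDE Model with Pore Closure}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected domain of class $\mathcal C^2$, with boundary $\Gamma$ and outer normal $\bn$. The drained part $\Gamma_D\subset\Gamma$ is an arbitrary closed set, possibly empty, and $\Gamma_N=\Gamma\setminus\Gamma_D$. We fix $T>0$ and put $Q=\Om\times(0,T)$. We assume
\[
\mu>0,\qquad \lambda+\mu>0,\qquad c_0\ge0 .
\]
The first two inequalities hold whenever the elasticity tensor is positive definite. The problem is
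\begin{equation}\label{sys}
\begin{cases}
-\mu\Delta\bu-(\lambda+\mu)\nabla(\nabla\cdot\bu)+\nabla p=\bF&\text{in }Q,\\
\phi=\phi_r+c_0p+\nabla\cdot\bu\ge0&\text{in }Q,\\
\phi_t-\nabla\cdot[k(\phi)(\nabla p-\bg)]=S&\text{in }Q,\\
\bu=\mathbf 0&\text{on }\Gamma\times(0,T),\\
k(\phi)(\nabla p-\bg)\cdot\bn=0&\text{on }\Gamma_N\times(0,T),\\
\min\{\phi,p\}=0&\text{on }\Gamma_D\times(0,T),\\
\phi(0)=\phi_0&\text{in }\Om.
\end{cases}
\end{equation}
On $\Gamma_D$ the pressure equals the exterior pressure wherever the pores are open. Where they are closed, it may be larger. The equations in $Q$ are exactly those of \eqref{intro}: no multiplier is attached to the inequality $\phi\ge0$.

\subsection{Notation and Function Spaces}\label{notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Om)$, and $\|\cdot\|_\Gamma$ for the norm of $L^2(\Gamma)$. The orthogonal projection onto the space $L^2_0(\Om)$ of functions with zero mean is $\cP$. We set
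\[
\bV=\mathbf H^1_0(\Om),\qquad V=\{\psi\in H^1(\Om):\psi=0\text{ a.e. on }\Gamma_D\},
\]
and define the isomorphism $\cE:\bV\to\bV'$ by
$\langle\cE\bu,\bv\rangle=\mu(\nabla\bu,\nabla\bv)+(\lambda+\mu)(\nabla\cdot\bu,\nabla\cdot\bv)$. Two moduli occur throughout:
\[
M=\lambda+2\mu>\mu,\qquad M_0=\frac{M}{1+c_0M}.
\]

Fix $d\in C^2(\overline\Om)$ with $0<d\le1$ in $\Om$ and $d=\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$. Put
\[
\|w\|_{(s)}^2=\int_\Om d^{\,s}|w|^2,\qquad
X_s=\{w\in L^2(\Om)\cap H^1_{\rm loc}(\Om):\|\nabla w\|_{(s)}<\infty\},
\]
with $\|w\|_{X_s}^2=\|w\|^2+\|\nabla w\|_{(s)}^2$. For $s<1$ we have $X_s\subset W^{1,1}(\Om)$, because $d^{-s}$ is integrable. Elements of $X_s$ then have traces, and taking traces commutes with Lipschitz functions.

Let $m\ge2$ be the exponent in Assumption \ref{Ak} below. {\em We fix a number $a$ with $\frac m{m+2}<a<1$ for which Proposition \ref{extrap} holds.} Every $a$ sufficiently close to $1$ will do, and the threshold depends only on $\Om,\lambda,\mu,c_0,m$. Define
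\[
\Theta(s)=\int_0^s\min\{\sigma,1\}^{m/2}\,d\sigma .
\]
Suppose $\phi\ge0$ and $\Theta(\phi)\in X_a$. For each $\delta>0$, $\max\{\phi,\delta\}$ is a Lipschitz function of $\Theta(\phi)$, and so belongs to $X_a$. This defines $\nabla\phi$ a.e. on $\{\phi>0\}$. The trace of $\phi$ is defined as $\Theta^{-1}(\Theta(\phi)|_\Gamma)$. If also $p-M_0\phi\in X_a$, then by addition $p$ has a gradient on $\{\phi>0\}$ and a trace on $\Gamma$. An integrand containing the factor $k(\phi)$ is understood to vanish on $\{\phi=0\}$.

\subsection{Statement of Results and Relation to Earlier Work}

\begin{definition}[Weak Solution]\label{def}
A weak solution of \eqref{sys} is a pair $(\bu,p)\in L^\infty(0,T;\bV\times L^2(\Om))$, with $p(t)\in L^2_0(\Om)$ if $c_0=0$, such that the following hold with $\phi=\phi_r+c_0p+\nabla\cdot\bu$.
\begin{enumerate}
\item[(a)] We have $\phi\ge0$, the functions $\Theta(\phi)$ and $q:=p-M_0\phi$ belong to $L^2(0,T;X_a)$, and $k(\phi)|\nabla p|^2\in L^1(Q)$.
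\item[(b)] For a.e. $t$, $\cE\bu+\nabla p=\bF$ in $\bV'$. For every Lipschitz $\psi$ on $\overline Q$ with $\psi(t)\in V$ for all $t$ and $\psi(T)=0$,
\begin{equation}\label{mass}
-\int_Q\phi\,\psi_t+\int_Qk(\phi)(\nabla p-\bg)\cdot\nabla\psi=(\phi_0,\psi(0))+\int_QS\psi .
\end{equation}
\item[(c)] For a.e. $t$ there is $c(t)\in\R\cup\{+\infty\}$, with $c(t)=0$ if $c_0>0$, such that
\begin{equation}\label{bc}
\min\{\phi(t),\,p(t)+c(t)\}=0\quad\text{a.e. on }\Gamma_D .
\end{equation}
\item[(d)] For a.e. $t$,
\begin{equation}\label{energy}
E(t,\phi(t))+\int_0^t\!\!\int_\Om k(\phi)(\nabla p-\bg)\cdot\nabla p\le E(0,\phi_0)+\int_0^t\big[(S,p)+(f_t,\phi)\big].
\end{equation}
Here $E(t,\phi)=\frac12(\Lambda\phi,\phi)+(f(t),\phi)$ is the free energy, with the operator $\Lambda$ and the load $f$ defined in \eqref{Lambda} and \eqref{reduced}.
\end{enumerate}
\end{definition}

\begin{remark}
When $c_0=0$ the equations in $Q$ determine the pressure only up to a function of time, and the physical pressure is $p+c$. If the pores are open on a subset of $\Gamma_D$ of positive measure, then $c(t)$ is finite and uniquely determined. The value $+\infty$ can be needed only when $\phi(t)=0$ a.e. on $\Gamma_D$. If $\phi$ is bounded away from zero, then $p+c\in L^2(0,T;V)$, which is the usual drained condition.
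\end{remark}

\begin{assumption}[Permeability]\label{Ak}
The function $k:[0,\infty)\to[0,\infty)$ is continuous, $k(0)=0$, and there are $m\ge2$ and $k_1,k_2>0$ such that
\[
k_1\min\{s,1\}^m\le k(s)\le k_2(1+s^2)\qquad(s\ge0).
\]
\end{assumption}

\begin{assumption}[Data]\label{Ad}
We have $\phi_r\in H^1(\Om)$, $\bg\in\mathbf L^\infty(\Om)$, and
\[
\bF\in H^1(0,T;\bV')\cap \mathbf L^2(Q),\qquad 0\le\phi_0\in L^2(\Om),\qquad 0\le S\in L^2(Q).
\]
If $c_0=0$, then in addition $S=0$ and $\int_\Om\phi_0=\int_\Om\phi_r>0$.
\end{assumption}

For $0<k_1\le k\le k_2$, weak solutions were obtained in \cite{cao} when $c_0>0$, and in \cite{bgsw,bw,bmw} in settings that include $c_0=0$. Coupling with a free fluid is treated in \cite{bcmw}, and numerical methods for nonlinear permeability are studied in \cite{am,lepe}.

Several related models deal with the range of the porosity in other ways. Van Duijn and Mikeli\'c \cite{vdm} work with cut-off constitutive laws. In the two-phase model of Both and Canc\`es \cite{bc}, a Lagrange multiplier keeps the porosity positive, and the coupling is assumed weak. Van Oosterhout and Liero \cite{ol} admit degenerate mobilities at finite strain, for a viscoelastic material with a second-gradient energy. Arbogast and Taicher \cite{at} study a linear stationary problem in which a prescribed porosity may vanish. Unilateral boundary conditions appear in \cite{hs}, where they are part of the model rather than a consequence of degeneracy. Compaction against a permeable wall is well known from one-dimensional models and experiments \cite{pmc,hewitt}. We know of no previous global existence theorem for \eqref{intro} in a general multidimensional domain with $k(0)=0$.

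\begin{theorem}\label{th1}
Under Assumptions \ref{Ak} and \ref{Ad}, problem \eqref{sys} has a weak solution. It satisfies
\[
\|\phi\|^2_{L^\infty(0,T;L^2(\Om))}+\int_Qk(\phi)|\nabla p|^2+\int_0^T\Big(\|\Theta(\phi)\|_{X_a}^2+\|q\|_{X_a}^2\Big)\le C(\text{data}).
\]
\end{theorem}

The next result shows that Definition \ref{def} admits no spurious solutions while a nondegenerate regular one exists. We call a weak solution $(\tilde\bu,\tp)$ {\em regular} if
\[
\tphi,\ 1/\tphi,\ \nabla\tphi,\ \nabla\tp\in L^\infty(Q),\qquad k(\tphi)(\nabla\tp-\bg)\in L^\infty(0,T;\mathbf W^{1,\infty}(\Om)).
\]

\begin{theorem}\label{th2}
Let Assumptions \ref{Ak} and \ref{Ad} hold, and let $k$ be locally Lipschitz on $(0,\infty)$. If \eqref{sys} has a regular solution, then every weak solution with the same data coincides with it.
\end{theorem}

Results of this type for uniformly positive $k$ are in \cite{bw,bcmw}. In Theorem \ref{th2} the competing solution is allowed to have dry regions, and its pressure need not lie in $V$ or even in $H^1(\Om)$.

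Finally, we show that the relaxation of the drained condition is unavoidable.

\begin{theorem}\label{th3}
Let Assumption \ref{Ak} hold, and let $c_0=0$ and $|\Gamma_D|>0$. Let $\Psi\in C^1(\overline\Om)$ satisfy $\Psi>\operatorname{ess\,inf}_{\Gamma_D}\Psi$ a.e. on $\Gamma_D$. Consider the data
\[
\phi_0=\phi_r=\text{const}>0,\qquad S=0,\qquad\bg=\mathbf 0,\qquad\bF=L\,t\,\nabla\Psi .
\]
For each $\epsilon>0$ there is $L_0$ such that, for $L\ge L_0$, every weak solution has these properties:
\begin{enumerate}
\item[(i)] $\phi=0$ on $\Gamma_D\times(0,T)$ outside a set of measure less than $\epsilon$;
\item[(ii)] the set of times at which $p(t)$ is a.e. constant on $\Gamma_D$ has measure less than $\epsilon$.
\end{enumerate}
In particular, for large $L$ there is no solution if \eqref{bc} is replaced by $p+c=0$ on $\Gamma_D$.
\end{theorem}

For example, one may take $\Psi(x)=x\cdot\mathbf e$ for all but countably many unit vectors $\mathbf e$. The body then starts from rest under a spatially uniform load.

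\subsection{Remarks on the Hypotheses}

The capillary law $k(\phi)=\phi^2$ satisfies Assumption \ref{Ak}. For incompressible constituents and constant $\phi_r\in(0,1)$, the fluid volume fraction is $\theta=\phi/(1-\phi_r+\phi)$. The Carman--Kozeny law is then
\[
\frac{\theta^3}{(1-\theta)^2}=\frac{\phi^3}{(1-\phi_r)^2(1-\phi_r+\phi)},
\]
which satisfies Assumption \ref{Ak} with $m=3$, without any truncation. If one identifies $\theta$ with $\phi$, the law acquires a pole at $\phi=1$. That version, like laws of exponential growth, is covered only after it is capped from above.

Some restriction on $S$ is necessary. When $\Gamma_D=\emptyset$, a prescribed sink can make $\int_\Om\phi$ negative, and for $c_0=0$ the clamped boundary forces $\int_\Om S=0$. We do not treat nonzero sources when $c_0=0$. Flow driven by a Lipschitz exterior pressure $p_D(x)$ is included for all $c_0\ge0$: replace $p,\bF,\bg,\phi_r$ by $p-p_D$, $\bF-\nabla p_D$, $\bg-\nabla p_D$, $\phi_r+c_0p_D$.

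Isotropy and the clamped boundary enter through Lemma \ref{identity}. We make no claim of uniqueness beyond Theorem \ref{th2}.

\section{Reduced Problem and Weighted Estimates}

\subsection{Operators and Functional Setup}

\noindent\underline{Pressure-to-Dilation Map}. As in \cite{show,bmw}, let $Bp=\nabla\cdot\bu$, where $\cE\bu=-\nabla p$. The operator $B$ is bounded, self-adjoint and nonnegative on $L^2(\Om)$. It annihilates constants and is an isomorphism of $L^2_0(\Om)$ \cite{bmw}. In any dimension, the last fact follows from $(Bp,p)=\langle\cE\bu,\bu\rangle$ and Ne\v cas' inequality $\|\cP p\|\le C\|\nabla p\|_{\bV'}$. Since $\|\nabla\cdot\bu\|\le\|\nabla\bu\|$ on $\bV$, we also have $M\|Bp\|^2\le(Bp,p)$. Hence $B\le M^{-1}I$.
\vskip.1cm

\noindent\underline{Porosity-to-Pressure Map}. Define
\begin{equation}\label{Lambda}
\Lambda=\begin{cases}(c_0I+B)^{-1},&c_0>0,\\ B^{-1}\cP+M(I-\cP),&c_0=0,\end{cases}
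\qquad\qquad R=\Lambda-M_0I .
\end{equation}
These operators are bounded and self-adjoint on $L^2(\Om)$, and $\Lambda\ge M_0I$.

They are also bounded on $H^1(\Om)$. Indeed, let $p=\Lambda\zeta$ and $\cE\bu=-\nabla p$. If $c_0>0$, then $\bu$ solves the Lam\'e system with $\lambda$ replaced by $\lambda+c_0^{-1}$ and right-hand side $-c_0^{-1}\nabla\zeta$. If $c_0=0$, then $(\bu,p)$ solves the Stokes problem
\[
-\mu\Delta\bu+\nabla p=(\lambda+\mu)\nabla\zeta,\qquad\nabla\cdot\bu=\cP\zeta .
\]
In both cases, regularity for the Dirichlet problem in $\mathcal C^2$ domains \cite{gm,ag} gives
$\|\bu\|_{\mathbf H^2}+\|p\|_{H^1}\le C\|\zeta\|_{H^1}$.
\vskip.1cm

\noindent\underline{Elimination of the Displacement}. Solving the momentum equation for $\bu$ gives $(c_0I+B)p=\phi-\phi_r-\nabla\cdot\cE^{-1}\bF$. With our normalization of $p$, this is equivalent to
\begin{equation}\label{reduced}
p=\Lambda\phi+f,\qquad f:=-\Lambda(\phi_r+\nabla\cdot\cE^{-1}\bF),
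\end{equation}
together with $\int_\Om\phi=\int_\Om\phi_r$ when $c_0=0$. In particular $q=R\phi+f$. Assumption \ref{Ad} gives $f\in H^1(0,T;L^2(\Om))\cap L^2(0,T;H^1(\Om))$.
\vskip.1cm

\noindent\underline{Weighted Spaces}. Choose $\ell_0>0$ so small that $(\sigma,y)\mapsto\sigma-y\bn(\sigma)$ is a bi-Lipschitz map of $\Gamma\times(0,3\ell_0)$ onto $\{d<3\ell_0\}$, with $d=y$. For $\ell\le\ell_0$, let $\Phi_\ell$ act by $y\mapsto\ell+y/2$ on $\{d<2\ell\}$ and as the identity elsewhere. The maps $\Phi_\ell:\Om\to\{d>\ell\}$ are uniformly bi-Lipschitz. Put $w_\ell=w\circ\Phi_\ell$.

\begin{lemma}\label{spaces}
(i) If $w\in X_1$, then $w_\ell\to w$ in $X_1$ as $\ell\to0$, and
\[
\|w_\ell\|_{H^1}^2\le C\int_{\{d>\ell\}}\big(|\nabla w|^2+|w|^2\big),\qquad
\|w-w_\ell\|\le C\sqrt\ell\,\|\nabla(w-w_\ell)\|_{(1)} .
\]
(ii) The embedding $X_a\subset L^2(\Om)$ is compact. For every $s<1$ and $\epsilon>0$,
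\begin{equation}\label{trace}
\|w\|_\Gamma+\|w\|_{(-s)}\le\epsilon\|\nabla w\|_{(a)}+C_{\epsilon,s}\|w\|,\qquad w\in X_a .
\end{equation}
\end{lemma}

\begin{proof}
(i) A change of variables gives the first bound. It also shows that $\int_{\{d<2\ell\}}(d|\nabla w_\ell|^2+|w_\ell|^2)$ is at most a constant times the same integral for $w$. This tends to zero, and convergence follows. The second bound is Hardy's inequality $\int_0^{2\ell}v^2\,dy\le4\int_0^{2\ell}y^2|v'|^2\,dy$, valid when $v(2\ell)=0$, applied on normal segments.

(ii) On a normal segment of length $\ell$, the squared oscillation of $w$ is at most $\frac{\ell^{1-a}}{1-a}\int_0^\ell y^a|\partial_yw|^2dy$. Therefore
\[
\int_\Gamma\sup_{0<y<\ell}|w(\sigma,y)|^2\,d\sigma\le C\ell^{1-a}\|\nabla w\|_{(a)}^2+C\ell^{-1}\|w\|^2 .
\]
Since $y^{-s}$ is integrable near $0$, taking $\ell$ small gives \eqref{trace}. Taking $\ell=\ell_0$ gives $\int_{\{d<\eta\}}|w|^2\le C\eta\|w\|^2_{X_a}$ for $\eta\le\ell_0$. Together with Rellich's theorem on $\{d>\eta\}$, this proves compactness.
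\end{proof}

\subsection{Estimates for the Harmonic Part}

The behavior of $B$ on harmonic functions belongs to the classical theory of the Cosserat spectrum \cite{mikhlin}. The multiplier $d\nabla h$ below is in the spirit of Crouzeix's treatment \cite{crouzeix}. What we need from it is the explicit constant.

\begin{lemma}\label{identity}
For every $\zeta\in L^2(\Om)$ the function $R\zeta$ is harmonic. With $\nu_0=\mu M_0/M<M_0$, we have
\begin{equation}\label{est1}
\|\nabla R\zeta\|_{(1)}\le\nu_0\|\nabla\zeta\|_{(1)}+C\|\zeta\|,\qquad\zeta\in X_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\Lambda\zeta$, $\cE\bu=-\nabla p$, and $h=p-M\nabla\cdot\bu$. The function $c_0p+\nabla\cdot\bu-\zeta$ is constant. Hence, up to additive constants,
\begin{equation}\label{algebra}
h=(1+c_0M)R\zeta,\qquad\nabla\cdot\bu=\frac{\zeta}{1+c_0M}-c_0R\zeta .
\end{equation}
The elasticity equation can be written as
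\begin{equation}\label{heq}
(h,\nabla\cdot\bv)=\mu\big[(\nabla\bu,\nabla\bv)-(\nabla\cdot\bu,\nabla\cdot\bv)\big],\qquad\bv\in\bV .
\end{equation}
The right-hand side vanishes for $\bv=\nabla\psi$ with $\psi\in C_c^\infty(\Om)$. Thus $h$ is harmonic, and so is $R\zeta$.

By Lemma \ref{spaces}(i), it suffices to prove \eqref{est1} for $\zeta\in H^1(\Om)$. Then $h$ and $\nabla\cdot\bu$ belong to $H^1(\Om)$. Every harmonic function $H$ satisfies the interior estimate $\|d\nabla H\|\le C\|H\|$. Applying this to the derivatives of $h$, we see that $\bv=d\nabla h$ belongs to $\mathbf H^1(\Om)$. Since $\bv/d\in\mathbf L^2(\Om)$, we have $\bv\in\bV$. Using $\Delta h=0$, we compute in $\Om$
\[
\nabla\cdot\bv=\nabla d\cdot\nabla h,\qquad
\Delta\bv=\Delta d\,\nabla h+2D^2h\,\nabla d=2\nabla(\nabla\cdot\bv)-\mathbb A\nabla h,
\]
where the matrix $\mathbb A=2D^2d-(\Delta d)I$ is bounded. Consequently, for $\bw\in\mathbf C_c^\infty(\Om)$,
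\[
(\nabla\bw,\nabla\bv)-(\nabla\cdot\bw,\nabla\cdot\bv)=(\bw,\nabla(\nabla\cdot\bv)-\Delta\bv)=(\nabla\cdot\bw,\nabla\cdot\bv)+(\bw,\mathbb A\nabla h).
\]
By density, the two outer expressions agree for $\bw=\bu$. Then \eqref{heq} gives
$(h-\mu\nabla\cdot\bu,\nabla\cdot\bv)=\mu(\bu,\mathbb A\nabla h)$. Integrating by parts, we arrive at the identity
\begin{equation}\label{key}
\int_\Om d\,|\nabla h|^2=\mu\int_\Om d\,\nabla(\nabla\cdot\bu)\cdot\nabla h-\mu(\bu,\mathbb A\nabla h).
\end{equation}
Hardy's inequality and the interior estimate give
\[
|(\bu,\mathbb A\nabla h)|\le C\|\bu/d\|\,\|d\nabla h\|\le C\|\nabla\bu\|\,\|h\|\le C\|\zeta\|^2 .
\]
Hence $\|\nabla h\|_{(1)}\le\mu\|\nabla(\nabla\cdot\bu)\|_{(1)}+C\|\zeta\|$. By \eqref{algebra},
\[
(1+c_0M-c_0\mu)\|\nabla R\zeta\|_{(1)}\le\nu_0\|\nabla\zeta\|_{(1)}+C\|\zeta\| .
\]
The factor on the left is at least $1$, which proves \eqref{est1}.
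\end{proof}

We next move the exponent of the weight below $1$. The statement resembles \v Sne\u\i berg's stability theorem \cite{sn}. Since we must keep track of the constant, we argue directly.

\begin{proposition}\label{extrap}
There is $\nu<M_0$ such that, for all $a<1$ sufficiently close to $1$,
\begin{equation}\label{esta}
\|\nabla R\zeta\|_{(a)}\le\nu\|\nabla\zeta\|_{(a)}+C\|\zeta\|,\qquad\zeta\in X_a .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\nu_0<\nu_1<\nu<M_0$. For $\ell>0$ put
\[
A_\ell^2=\int_{\{d<\ell\}}d\,|\nabla\zeta|^2,\qquad N_\ell^2=\int_{\{d\ge\ell\}}|\nabla\zeta|^2+\|\zeta\|^2 .
\]
We claim that there is $C_1$, independent of $a$, $\ell$ and $\zeta$, such that
\begin{equation}\label{scale}
\int_{\{d<\ell\}}d\,|\nabla R\zeta|^2\le\nu_1^2A_\ell^2+C_1\min\{\ell,1\}N_\ell^2\qquad\text{for all }\ell>0 .
\end{equation}
Let $\ell\le\ell_0$. By Lemma \ref{spaces}(i), $\|\zeta_\ell\|_{H^1}\le CN_\ell$. The function $\zeta-\zeta_\ell$ vanishes on $\{d\ge2\ell\}$, so
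\[
\|\nabla(\zeta-\zeta_\ell)\|_{(1)}\le A_\ell+C\sqrt\ell\,N_\ell .
\]
We estimate $R(\zeta-\zeta_\ell)$ by \eqref{est1} and the second bound in Lemma \ref{spaces}(i). We estimate $R\zeta_\ell$ by the boundedness of $R$ on $H^1(\Om)$. This gives
\[
\Big(\int_{\{d<\ell\}}d\,|\nabla R\zeta|^2\Big)^{1/2}\le(\nu_0+C\sqrt\ell)A_\ell+C\sqrt\ell\,N_\ell .
\]
Young's inequality now yields \eqref{scale} for all $\ell$ below some $\ell_1>0$. For $\ell\ge\ell_1$, \eqref{est1} gives $\|\nabla R\zeta\|_{(1)}\le\nu_0A_\ell+CN_\ell$, and \eqref{scale} follows after enlarging $C_1$.

Multiply \eqref{scale} by $(1-a)\ell^{a-2}$ and integrate over $0<\ell<\infty$. Since $\int_y^\infty(1-a)\ell^{a-2}d\ell=y^{a-1}$, Tonelli's theorem gives
\[
\|\nabla R\zeta\|_{(a)}^2\le\Big(\nu_1^2+C_1\frac{1-a}a\Big)\|\nabla\zeta\|_{(a)}^2+\frac{C_1}a\|\zeta\|^2 .
\]
For $a$ close to $1$ the bracket is at most $\nu^2$.
\end{proof}

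The operator $R$ also trades decay at the boundary for regularity.

\begin{lemma}\label{decay}
If $\|\xi\|_{(a-2)}<\infty$, then $\|\nabla R\xi\|_{(a)}\le C\|\xi\|_{(a-2)}$.
\end{lemma}

\begin{proof}
Let $j$ be a smooth radial probability density supported in the unit ball. With $r(y)=\frac12\operatorname{dist}(y,\Gamma)$, define
\[
\hat\xi(x)=\int_\Om\xi(y)\,r(y)^{-n}j\Big(\frac{x-y}{r(y)}\Big)\,dy .
\]
When $|x-y|<r(y)$, the numbers $d(x)$, $d(y)$ and $r(y)$ are comparable. By the Cauchy--Schwarz inequality,
\[
|\hat\xi(x)|^2+d(x)^2|\nabla\hat\xi(x)|^2\le C\int_{\{y:\,|x-y|<r(y)\}}r(y)^{-n}|\xi(y)|^2\,dy .
\]
Multiplying by $d(x)^{a-2}$ and integrating, we get $\|\hat\xi\|_{X_a}\le C\|\xi\|_{(a-2)}$. By the mean value property, $\hat\xi-\xi$ is orthogonal to every harmonic function in $L^2(\Om)$. Since $R$ is self-adjoint with harmonic range, $R\hat\xi=R\xi$. Now apply \eqref{esta} to $\hat\xi$.
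\end{proof}

\subsection{Control by the Degenerate Dissipation}

Set
\[
\gamma=a/m,\qquad b=2-a-2\gamma .
\]
Since $m\ge2$ and $\frac m{m+2}<a<1$, we have $0<b<1$. Thus $d^{-b}$ is integrable and $d^\gamma\in X_a$. The exponent $\gamma$ is chosen so that, for every $N>0$,
\begin{equation}\label{lower}
\min\{\phi,1\}^m\ge\min\{N,1\}^m\,d^{\,a}\quad\text{on }\{\phi>Nd^\gamma\}.
\end{equation}
The next estimate is used in the proofs of all three theorems. In it, $\nabla\Lambda\phi$ means $M_0\nabla\phi+\nabla R\phi$ on $\{\phi>0\}$.

\begin{proposition}\label{static}
Let $0\le\phi\in L^2(\Om)$ satisfy $\Theta(\phi)\in X_a$ and $R\phi\in X_a$, and let $\tphi\in X_a$. For $N>0$ put $\rho=Nd^\gamma$ and $\phi^\sharp=\max\{\phi,\rho\}$. Then
\begin{align*}
\|\nabla(\phi^\sharp-\tphi)\|_{(a)}+\|\nabla R(\phi-\tphi)\|_{(a)}\le C\Big[&\|\one_{\{\phi>\rho\}}\nabla\Lambda(\phi-\tphi)\|_{(a)}+\|\phi-\tphi\|\\
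&+\|\one_{\{\phi\le\rho\}}\nabla\tphi\|_{(a)}+N\|\one_{\{\phi\le\rho\}}\|_{(-b)}\Big],
\end{align*}
with $C$ independent of $\phi$, $\tphi$ and $N$.
\end{proposition}

\begin{proof}
Denote the square bracket by $J$. We may assume it is finite. Put $\zeta=\phi^\sharp-\tphi$ and $\xi=\phi^\sharp-\phi$. Since $\rho$ is locally bounded away from zero, $\zeta\in H^1_{\rm loc}(\Om)$, and
\[
M_0\nabla\zeta=\begin{cases}\nabla\Lambda(\phi-\tphi)-\nabla R(\phi-\tphi)&\text{a.e. on }\{\phi>\rho\},\\ M_0(\nabla\rho-\nabla\tphi)&\text{a.e. on }\{\phi\le\rho\}.\end{cases}
\]
We have $d^a|\nabla\rho|^2\le CN^2d^{-b}$. Also $R(\phi-\tphi)\in X_a$, by hypothesis and \eqref{esta}. Hence $\zeta\in X_a$, and
\begin{equation}\label{s1}
M_0\|\nabla\zeta\|_{(a)}\le\|\nabla R(\phi-\tphi)\|_{(a)}+CJ .
\end{equation}
Because $\phi\ge0$, we have $0\le\xi\le\rho\one_{\{\phi\le\rho\}}$. Therefore $\|\xi\|\le\|\xi\|_{(a-2)}\le J$ and $\|\zeta\|\le2J$. Since $R(\phi-\tphi)=R\zeta-R\xi$, Proposition \ref{extrap} and Lemma \ref{decay} give
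\begin{equation}\label{s2}
\|\nabla R(\phi-\tphi)\|_{(a)}\le\nu\|\nabla\zeta\|_{(a)}+CJ .
\end{equation}
As $\nu<M_0$, the claim follows from \eqref{s1} and \eqref{s2}.
\end{proof}

\section{Construction of Weak Solutions: Proof of Theorem \ref{th1}}

We discretize implicitly in time, in the manner of \cite{al}, and impose $\phi\ge0$ as a constraint. The multiplier of the constraint lives on the dry set, where the permeability tends to zero. It will disappear from the limit equations, and its only remaining effect is the form of \eqref{bc}.

\subsection{Constrained Pressure-to-Porosity Map}

Let $\cK=\{\psi\in L^2(\Om):\psi\ge0\}$ if $c_0>0$. If $c_0=0$, we add the condition $\int_\Om\psi=\int_\Om\phi_r$ to this definition. For $G\in L^2(\Om)$, let $\cN(G)$ be the minimizer of $\frac12(\Lambda\phi,\phi)-(G,\phi)$ over $\cK$. It is the unique $\phi\in\cK$ with
\begin{equation}\label{VI}
(\Lambda\phi-G,\psi-\phi)\ge0\qquad\text{for all }\psi\in\cK .
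\end{equation}
From \eqref{VI} we get $M_0\|\cN(G_1)-\cN(G_2)\|^2\le(G_1-G_2,\cN(G_1)-\cN(G_2))$. Thus $\cN$ is monotone and Lipschitz on $L^2(\Om)$.

\begin{lemma}\label{obstacle}
Let $\phi=\cN(G)$. There is $c\in\R$, with $c=0$ if $c_0>0$, such that
\begin{equation}\label{pos}
M_0\phi=(G-c-R\phi)^+ .
\end{equation}
If $G\in H^1(\Om)$, then $\phi$ and $R\phi$ belong to $X_a$.
\end{lemma}

\begin{proof}
By \eqref{VI}, $\phi$ is the $L^2$ projection of $w=(G-R\phi)/M_0$ onto $\cK$. If $c_0>0$, this projection is $w^+$. If $c_0=0$, it is $(w-c')^+$, where $c'\in\R$ is chosen to produce the prescribed positive integral. This proves \eqref{pos}.

For the regularity we use the iteration of Lions and Stampacchia \cite{ls}. Equation \eqref{pos} says that $\phi$ and $\Lambda\phi-G+c$ are nonnegative with zero product. Hence $\phi$ is a fixed point of
\[
\mathcal T\psi=\big(\psi-s(\Lambda\psi-G+c)\big)^+=\big((1-sM_0)\psi+s(G-c-R\psi)\big)^+,\qquad s=\|\Lambda\|^{-1}.
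\]
This map is a contraction on $L^2(\Om)$ with constant $1-sM_0\in[0,1)$. By \eqref{esta}, it maps $X_a$ into itself, and
\[
\|\nabla\mathcal T\psi\|_{(a)}\le\big(1-s(M_0-\nu)\big)\|\nabla\psi\|_{(a)}+C\|\psi\|+s\|\nabla G\| .
\]
The iterates $\mathcal T^i0$ converge to $\phi$ in $L^2(\Om)$, and the last inequality bounds them in $X_a$. Thus $\phi\in X_a$, and $R\phi\in X_a$ by \eqref{esta}.
\end{proof}

\subsection{Fixed Point Map for One Time Step}

Let $\tau>0$ be small, with $T/\tau$ an integer, and let $I_j=((j-1)\tau,j\tau]$. Extend $f$ by $f(0)$ to negative times. Let $f^j$ (for $j\ge0$) and $S^j$ (for $j\ge1$) be the averages of $f$ and $S$ over $I_j$. Put
\[
\kappa_\tau=\min\{k,1/\tau\},\qquad k_\tau=\kappa_\tau+\tau,\qquad\phi^0=\phi_0\in\cK .
\]
For $\tau\le1/k_1$, the function $\kappa_\tau$ obeys the bounds of Assumption \ref{Ak}.

\begin{lemma}\label{step}
Given $\phi^{j-1}\in\cK$, there is $P^j\in V$ such that, with $\phi^j=\cN(P^j-f^j)$,
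\begin{equation}\label{scheme}
\Big(\frac{\phi^j-\phi^{j-1}}\tau,\psi\Big)+\big(k_\tau(\phi^j)(\nabla P^j-\bg),\nabla\psi\big)+\tau(P^j,\psi)=(S^j,\psi),\qquad\psi\in V .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in L^2(\Om)$, replace $k_\tau(\phi^j)$ in \eqref{scheme} by $k_\tau(z^+)$, which takes values in $[\tau,\tau+1/\tau]$. The resulting equation for $P$ is given by a Lipschitz, strongly monotone operator from $V$ to $V'$. It has a unique solution $P(z)$, bounded in $H^1(\Om)$ independently of $z$. Subtracting two such equations gives
\[
\|P(z')-P(z)\|_{H^1}\le C_\tau\big\|\big(k_\tau(z'^+)-k_\tau(z^+)\big)(\nabla P(z)-\bg)\big\| .
\]
By dominated convergence, the right-hand side tends to zero as $z'\to z$ in $L^2(\Om)$. Therefore $z\mapsto\cN(P(z)-f^j)$ is continuous on $L^2(\Om)$. Its range is relatively compact, by Rellich's theorem and the continuity of $\cN$. Schauder's theorem provides a fixed point.
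\end{proof}

Set $p^j=\Lambda\phi^j+f^j$ and $q^j=R\phi^j+f^j$. By Lemma \ref{obstacle}, $\phi^j$, $q^j$ and $p^j$ belong to $X_a$, and $M_0\phi^j=(P^j-q^j-c^j)^+$ for some constant $c^j$. Thus $P^j=p^j+c^j$ on $\{\phi^j>0\}$. Taking gradients and traces, we obtain
\begin{equation}\label{wet}
\nabla P^j=\nabla p^j\ \text{ a.e. on }\{\phi^j>0\},\qquad M_0\phi^j=(-q^j-c^j)^+\ \text{ a.e. on }\Gamma_D .
\end{equation}

\subsection{Uniform Estimates}

Assumption \ref{Ad} ensures that $\phi^{j-1}+\tau S^j\in\cK$. Using this function in \eqref{VI}, with $G=P^j-f^j$, gives
\[
(p^j,\phi^j-\phi^{j-1}-\tau S^j)\le(P^j,\phi^j-\phi^{j-1}-\tau S^j).
\]
We evaluate the right-hand side by taking $\psi=P^j$ in \eqref{scheme}. With $E_j=\frac12(\Lambda\phi^j,\phi^j)+(f^j,\phi^j)$, convexity then yields
\begin{equation}\label{dE}
E_j-E_{j-1}+\tau\int_\Om k_\tau(\phi^j)(\nabla P^j-\bg)\cdot\nabla P^j+\tau^2\|P^j\|^2\le\tau(S^j,p^j)+(f^j-f^{j-1},\phi^{j-1}).
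\end{equation}

Let $\phi_\tau,P_\tau,p_\tau,q_\tau,f_\tau,c_\tau$ be the step functions with the corresponding $j$th values on $I_j$. Then $f_\tau\to f$ in $L^\infty(0,T;L^2(\Om))\cap L^2(0,T;H^1(\Om))$. The step functions with values $(f^j-f^{j-1})/\tau$ converge to $f_t$ in $L^2(Q)$. Moreover,
\[
E_j\ge\tfrac{M_0}4\|\phi^j\|^2-C,\qquad\int_\Om k_\tau(\phi^j)|\bg|^2\le C(1+\|\phi^j\|^2).
\]
For small $\tau$, Young's inequality and the discrete Gr\"onwall lemma applied to \eqref{dE} give
\begin{equation}\label{b1}
\|\phi_\tau\|_{L^\infty(0,T;L^2(\Om))}^2+\int_Qk_\tau(\phi_\tau)|\nabla P_\tau|^2+\tau\int_Q|P_\tau|^2\le C .
\end{equation}
By \eqref{wet}, the function $\min\{\phi_\tau,1\}^{m/2}\nabla p_\tau$ is therefore bounded in $L^2(Q)$.

Apply Proposition \ref{static} at each time, with $\tphi=0$ and $N=1$. Since $\Lambda\phi_\tau=p_\tau-f_\tau$, inequality \eqref{lower} shows that its right-hand side is bounded in $L^2(0,T)$. This bounds $R\phi_\tau$, and hence $q_\tau$, in $L^2(0,T;X_a)$. Finally,
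$M_0\nabla\Theta(\phi_\tau)=\min\{\phi_\tau,1\}^{m/2}(\nabla p_\tau-\nabla q_\tau)$. We conclude that
\begin{equation}\label{b2}
\|q_\tau\|_{L^2(0,T;X_a)}+\|\Theta(\phi_\tau)\|_{L^2(0,T;X_a)}\le C .
\end{equation}

\subsection{Limit Passage}

\noindent\underline{Compactness}. Choose an orthonormal basis $\{e_i\}\subset C_c^\infty(\Om)$ of $L^2(\Om)$. Let $\Pi_K$ be the orthogonal projection onto the span of $e_1,\dots,e_K$. By Lemma \ref{spaces}(ii), $\|(I-\Pi_K)w\|\le\epsilon_K\|w\|_{X_a}$ with $\epsilon_K\to0$. For each $\delta>0$, \eqref{b2} bounds $\max\{\phi_\tau,\delta\}$ in $L^2(0,T;X_a)$. Hence
\[
\|(I-\Pi_K)\phi_\tau\|_{L^2(Q)}\le\delta|Q|^{1/2}+C_\delta\,\epsilon_K .
\]
The left-hand side thus tends to zero as $K\to\infty$, uniformly in $\tau$.

By \eqref{b1} and the growth bound on $k$, the flux $k_\tau(\phi_\tau)(\nabla P_\tau-\bg)$ is bounded in $L^1(Q)$. By \eqref{scheme}, each coefficient $(\phi_\tau,e_i)$ is then bounded in $BV(0,T)$. It follows that $\{\phi_\tau\}$ is relatively compact in $L^2(Q)$.

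Along a sequence $\tau\to0$ we have $\phi_\tau\to\phi$ in $L^2(Q)$, a.e. in $Q$, and in $L^2(\Om)$ for a.e. $t$. In particular $\phi(t)\in\cK$. Define
\[
p=\Lambda\phi+f,\qquad q=R\phi+f,\qquad\bu=\cE^{-1}(\bF-\nabla p).
\]
By \eqref{reduced}, $\phi=\phi_r+c_0p+\nabla\cdot\bu$, and $p$ has zero mean if $c_0=0$. The functions $q_\tau$ and $\Theta(\phi_\tau)$ converge to $q$ and $\Theta(\phi)$, strongly in $L^2(Q)$ and weakly in $L^2(0,T;X_a)$.
\vskip.1cm

\noindent\underline{Darcy's Law}. By \eqref{b1} we may assume that $\bw_\tau:=\sqrt{\kappa_\tau(\phi_\tau)}\,\nabla P_\tau\rightharpoonup\bw$ in $\mathbf L^2(Q)$. Let $\chi$ be continuous with compact support in $(0,\infty)$. By \eqref{wet},
\[
\chi(\phi_\tau)\bw_\tau=\chi(\phi_\tau)\sqrt{\kappa_\tau(\phi_\tau)}\Big(M_0\frac{\nabla\Theta(\phi_\tau)}{\Theta'(\phi_\tau)}+\nabla q_\tau\Big).
\]
The scalar coefficients converge boundedly a.e., so we can take weak limits in $L^2(Q;d^a\,dx\,dt)$. As $\chi$ is arbitrary, $\bw=\sqrt{k(\phi)}\,\nabla p$ a.e. on $\{\phi>0\}$. This completes the verification of (a), and \eqref{b1}--\eqref{b2} give the estimate in Theorem \ref{th1}.

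The growth bound on $k$ and the strong convergence of $\phi_\tau$ imply that $\sqrt{\kappa_\tau(\phi_\tau)}\to\sqrt{k(\phi)}$ in $L^2(Q)$. By \eqref{b1}, $\tau\nabla P_\tau$ and $\tau P_\tau$ tend to zero in $L^2(Q)$. Using $k(0)=0$, we obtain
\begin{equation}\label{flux}
k_\tau(\phi_\tau)\to k(\phi)\ \text{ in }L^1(Q),\qquad k_\tau(\phi_\tau)\nabla P_\tau\rightharpoonup\sqrt{k(\phi)}\,\bw=k(\phi)\nabla p\ \text{ in }\mathbf L^1(Q).
\end{equation}

\noindent\underline{Mass Balance and Energy}. The shifted functions $\phi_\tau(\cdot-\tau)$, equal to $\phi_0$ on $I_1$, also converge to $\phi$ in $L^2(Q)$. So do the piecewise affine interpolants of the $\phi^j$, whose time derivative is the first term of \eqref{scheme}. Test \eqref{scheme} with $\psi(t)$ for $t\in I_j$, integrate over $(0,T)$, and integrate by parts in time. By \eqref{flux}, the limit is \eqref{mass}.

Next fix $t$ with $\phi_\tau(t)\to\phi(t)$ in $L^2(\Om)$, and sum \eqref{dE} up to the index $j$ with $t\in I_j$. The energies and the right-hand sides converge. The term containing $\bg$ converges by \eqref{flux}. For the remaining term,
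\[
\liminf_{\tau\to0}\int_0^t\!\!\int_\Om k_\tau(\phi_\tau)|\nabla P_\tau|^2\ge\int_0^t\!\!\int_\Om|\bw|^2\ge\int_0^t\!\!\int_\Om k(\phi)|\nabla p|^2 .
\]
This proves \eqref{energy}.
\vskip.1cm

\noindent\underline{Boundary Condition}. We may assume $|\Gamma_D|>0$. By \eqref{trace}, \eqref{b2} and the convergence in $L^2(Q)$, the traces of $q_\tau$ and $\Theta(\phi_\tau)$ converge strongly in $L^2(\Gamma\times(0,T))$. Pass to a subsequence such that, for a.e. $t$, we have $q_\tau(t)\to q(t)$ and $\phi_\tau(t)\to\phi(t)$ a.e. on $\Gamma$, with finite limits.

For such $t$, let $c(t)\in[-\infty,+\infty]$ be a limit point of $c_\tau(t)$. The second relation in \eqref{wet} rules out $c(t)=-\infty$, and gives
\[
M_0\phi(t)=(-q(t)-c(t))^+\quad\text{a.e. on }\Gamma_D .
\]
Since $p=M_0\phi+q$, this is equivalent to \eqref{bc}. If $c_0>0$, then $c_\tau=0$ and so $c=0$. Theorem \ref{th1} is proved.\qed

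\section{Relative Energy: Proof of Theorem \ref{th2}}

Let $(\tilde\bu,\tp)$ be a regular solution, and let $(\bu,p)$ be any weak solution with the same data. Fix $\delta\in(0,\frac12)$ with $2\delta\le\tphi\le1/\delta$. Put
\[
\bz=k(\tphi)(\nabla\tp-\bg),\qquad\pi=p-\tp=\Lambda(\phi-\tphi).
\]
From \eqref{mass} we find that $\tphi_t=S+\nabla\cdot\bz\in L^2(Q)$, that $\tphi(0)=\phi_0$, and that $\bz\cdot\bn=0$ on $\Gamma_N$. Hence $\tp=\Lambda\tphi+f\in H^1(0,T;L^2(\Om))$. By \eqref{bc}, there is a bounded measurable function $\tilde c(t)$, equal to zero if $c_0>0$, such that $\tp+\tilde c\in L^\infty(0,T;V\cap W^{1,\infty}(\Om))$.

\subsection{Temporal Mollification Modulo Constants}

\begin{lemma}\label{rel}
Let $Y=\frac12(\Lambda(\phi-\tphi),\phi-\tphi)$. For a.e. $t$,
\[
Y(t)\le\int_0^t\mathcal R,\qquad\text{where}\quad\mathcal R=-\int_\Om k(\phi)(\nabla p-\bg)\cdot\nabla\pi-(\nabla\cdot\bz,\pi).
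\]
\end{lemma}

\begin{proof}
We would like to test \eqref{mass} with $\tp+\tilde c$, but $\tilde c$ has no known time derivative. Following the idea of \cite{bmw}, we mollify in time and use that the porosity does not see constants.

Extend $\tp$ and $\tilde c$ by reflection in time, and denote their mollifications by $\tp_h$ and $\tilde c_h$. If $\chi(t)$ is Lipschitz and $\chi(T)=0$, then $\chi(\tp_h+\tilde c_h)$ is admissible in \eqref{mass}. The terms containing $\tilde c_h$ cancel. Indeed, they occur only if $c_0=0$, and then $S=0$ and $(\phi(t),1)=(\phi_0,1)$.

As $h\to0$, we have $\tp_h\to\tp$ in $H^1(0,T;L^2(\Om))$ and $\nabla\tp_h\to\nabla\tp$ weakly-$*$ in $\mathbf L^\infty(Q)$. The flux is integrable, so we can pass to the limit. Letting $\chi$ tend to $\one_{[0,t]}$, we get for a.e. $t$
\[
(\phi(t),\tp(t))=(\phi_0,\tp(0))+\int_0^t\Big[(\phi,\Lambda\tphi_t+f_t)+(S,\tp)-\int_\Om k(\phi)(\nabla p-\bg)\cdot\nabla\tp\Big].
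\]
Now $Y=E(t,\phi)-(\phi,\tp)+\frac12(\Lambda\tphi,\tphi)$. Subtract the last identity from \eqref{energy}, and add the integrated form of $\frac{d}{dt}\frac12(\Lambda\tphi,\tphi)=(\Lambda\tphi,\tphi_t)$. The initial terms cancel. The terms without the flux add up to $(S-\tphi_t,\pi)=-(\nabla\cdot\bz,\pi)$.
\end{proof}

\subsection{Concluding the Proof of Theorem \ref{th2}}

We work at a fixed time outside a null set. Define
\[
\xi=\max\{\phi,\delta\}-\tphi,\qquad\eta=R(\phi-\tphi),\qquad\pi_\delta=M_0\xi+\eta=\pi+M_0(\delta-\phi)^+ .
\]
These three functions belong to $X_a$. We also set
\[
A=\{\phi\le\delta\},\qquad D=\int_\Om k(\phi)|\nabla\pi|^2,\qquad W=\|\nabla\xi\|_{(a)}+\|\nabla\eta\|_{(a)},\qquad U=\|\phi-\tphi\| .
\]
Since $\tphi\ge2\delta$, we have $\delta\one_A\le|\xi|\le|\phi-\tphi|$. In particular $|A|\le CU^2$.
\vskip.1cm

\noindent\underline{Weighted Gradients}. Apply Proposition \ref{static} with $N=\delta$, so that $\{\phi\le\rho\}\subset A$. We have $\nabla\xi=\nabla(\phi^\sharp-\tphi)$ outside $A$, and $\nabla\xi=-\nabla\tphi$ on $A$. With \eqref{lower} and the boundedness of $\nabla\tphi$, this gives
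\[
W\le C\big(D^{1/2}+U+\|\xi\|_{(-b)}\big).
\]
The last term is absorbed by means of \eqref{trace}. Hence
\begin{equation}\label{W}
W^2\le C(D+U^2).
\end{equation}

\noindent\underline{Interior Terms}. Since $\pi_\delta\in W^{1,1}(\Om)$ and $\bz$ is Lipschitz,
\[
-(\nabla\cdot\bz,\pi)=M_0(\nabla\cdot\bz,(\delta-\phi)^+)+\int_\Om\bz\cdot\nabla\pi_\delta-\mathcal B,\qquad\mathcal B:=\int_{\Gamma_D}\pi_\delta\,\bz\cdot\bn .
\]
The first term on the right is at most $C|A|$.

For $s\ge\delta$ and $\tilde s\in[2\delta,1/\delta]$ we have $|k(s)-k(\tilde s)|^2\le Ck(s)|s-\tilde s|^2$. For $s\le2/\delta$ this follows from the Lipschitz and lower bounds on $k$. For $s>2/\delta$ it follows from $k_1\le k(s)\le Cs^2\le C|s-\tilde s|^2$. Outside $A$ we have $\nabla\pi_\delta=\nabla\pi$, and therefore
\begin{align*}
\bz\cdot\nabla\pi_\delta-k(\phi)(\nabla p-\bg)\cdot\nabla\pi
&=-k(\phi)|\nabla\pi|^2+\big(k(\tphi)-k(\phi)\big)(\nabla\tp-\bg)\cdot\nabla\pi\\
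&\le-\tfrac12k(\phi)|\nabla\pi|^2+C|\phi-\tphi|^2 .
\end{align*}
On $A$ the function $k(\phi)$ is bounded and $\nabla\pi_\delta=\nabla\eta-M_0\nabla\tphi$. There the same left-hand side is at most $-\frac12k(\phi)|\nabla\pi|^2+C(1+|\nabla\eta|)$. Integrating, we obtain
\begin{equation}\label{R}
\mathcal R\le-\tfrac12D+CU^2+C\|\xi\|_{(-a)}\|\nabla\eta\|_{(a)}+|\mathcal B| .
\end{equation}

\noindent\underline{Boundary Term}. We claim that
\begin{equation}\label{B}
|\mathcal B|\le C\|\xi\|_\Gamma\|\pi_\delta\|_\Gamma .
\end{equation}
We may assume $|\Gamma_D|>0$. Let $\Gamma_+$ be the part of $\Gamma_D$ where $\phi>\delta$. On $\Gamma_D\setminus\Gamma_+$ we have $|\xi|\ge\delta$. On $\Gamma_+$, condition \eqref{bc} shows that $\pi_\delta$ equals the constant $\tilde c-c$. If $c_0>0$, this constant is zero, and \eqref{B} follows.

Let $c_0=0$. Then $\int_{\Gamma_D}\bz\cdot\bn=\int_\Om\tphi_t=0$. If $|\Gamma_+|\ge\frac12|\Gamma_D|$, then $|\tilde c-c|\le C\|\pi_\delta\|_\Gamma$. Subtracting this constant from $\pi_\delta$ leaves $\mathcal B$ unchanged and removes the integral over $\Gamma_+$, which gives \eqref{B}. If $|\Gamma_+|<\frac12|\Gamma_D|$, then $\|\xi\|_\Gamma^2\ge\frac12\delta^2|\Gamma_D|$, and \eqref{B} follows from $|\mathcal B|\le C\|\pi_\delta\|_\Gamma$.
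\vskip.1cm

By \eqref{trace}, we have $\|\pi_\delta\|_\Gamma\le C(W+U)$ and $\|\xi\|_\Gamma+\|\xi\|_{(-a)}\le\epsilon W+C_\epsilon U$. Hence \eqref{R} and \eqref{B} give, for every $\epsilon>0$,
\[
\mathcal R\le-\tfrac12D+\epsilon W^2+C_\epsilon U^2 .
\]
For small $\epsilon$, \eqref{W} yields $\mathcal R\le CU^2\le CY$, with $C$ independent of time. Lemma \ref{rel} and Gr\"onwall's inequality show that $Y=0$. Thus $\phi=\tphi$, and then $p=\tp$ and $\bu=\tilde\bu$.\qed

\section{Closure of the Drained Boundary: Proof of Theorem \ref{th3}}

Let $L\ge1$ and let $(\bu,p)$ be any weak solution. The constants below are independent of $L$ and of the solution. Since $\nabla\cdot\cE^{-1}\nabla\Psi=-B\Psi$, formula \eqref{reduced} gives
\[
f=Lt\,\cP\Psi-M\phi_r .
\]
The porosity is nonnegative and has fixed integral, so $\|\phi(t)\|_{L^1(\Om)}=\phi_r|\Om|$. Hence $|(f,\phi)|+|(f_t,\phi)|\le CL$, and \eqref{energy} implies
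\begin{equation}\label{EL}
\|\phi\|^2_{L^\infty(0,T;L^2(\Om))}+\int_Qk(\phi)|\nabla p|^2\le CL .
\end{equation}

Apply Proposition \ref{static} with $\tphi=0$ and $N=L^{2/3}$. On $\{\phi>\rho\}$ we have $d^a\le d^\gamma\le\phi/N$. Using $\nabla\Lambda\phi=\nabla p-Lt\nabla\Psi$ and \eqref{lower}, we get
\[
\|\one_{\{\phi>\rho\}}\nabla\Lambda\phi\|_{(a)}^2\le C\int_\Om k(\phi)|\nabla p|^2+C\frac{L^2}N .
\]
Together with \eqref{EL}, this gives
\[
\int_0^T\Big(\|\phi^\sharp\|_{X_a}^2+\|R\phi\|_{X_a}^2\Big)\le C\Big(L+\frac{L^2}N+N^2\Big)\le CL^{4/3}.
\]
For each $\delta>0$, the functions $\max\{\phi^\sharp,\delta\}$ and $\max\{\phi,\delta\}$ agree near $\Gamma$. Thus $\phi^\sharp$ and $\phi$ have the same trace. Since $p-f=M_0\phi+R\phi$, estimate \eqref{trace} yields
\begin{equation}\label{TL}
\int_0^T\|p-f\|_\Gamma^2\le CL^{4/3}.
\end{equation}
So on the boundary the pressure follows the load, which is of size $L$, up to an error of size $L^{2/3}$.

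Define
\[
Z=\big\{(x,t)\in\Gamma_D\times(0,T):\ p(x,t)\le p(y,t)\text{ for a.e. }y\in\Gamma_D\big\}.
\]
By \eqref{bc}, $Z$ contains almost every point of $\Gamma_D\times(0,T)$ at which $\phi>0$. It also contains almost all of $\Gamma_D\times\{t\}$ whenever $p(t)$ is a.e. constant on $\Gamma_D$. Both (i) and (ii) therefore follow once we show that $|Z|\to0$ as $L\to\infty$, uniformly over weak solutions.

For $(x,t)\in Z$ and a.e. $y\in\Gamma_D$,
\[
Lt\,(\Psi(x)-\Psi(y))^+\le|p-f|(x,t)+|p-f|(y,t).
\]
Let $\omega(x)=\int_{\Gamma_D}\big[(\Psi(x)-\Psi(y))^+\big]^2dy$. The hypothesis on $\Psi$ says that $\omega>0$ a.e. on $\Gamma_D$. Squaring, integrating and using \eqref{TL}, we find
\[
\int_Zt^2\omega(x)\le CL^{-2/3}.
\]
Hence, for every $\sigma>0$,
\[
|Z|\le\big|\{(x,t)\in\Gamma_D\times(0,T):t^2\omega(x)<\sigma\}\big|+C\sigma^{-1}L^{-2/3}.
\]
Choosing first $\sigma$ small and then $L$ large proves (i) and (ii).

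Finally, a pair satisfying (a), (b), (d) and $p+c=0$ on $\Gamma_D$ for a.e. $t$ would be a weak solution in the sense of Definition \ref{def}. For large $L$ this contradicts (ii) with $\epsilon<T$.\qed

\begin{thebibliography}{99}\small

\bibitem{al} H.W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, {\em Math. Z.} 183 (1983).

\bibitem{am} R. Altmann and R. Maier, A decoupling and linearizing discretization for weakly coupled poroelasticity with nonlinear permeability, arXiv:2104.10092.

\bibitem{ag} C. Amrouche and V. Girault, On the existence and regularity of the solution of Stokes problem in arbitrary dimension, {\em Proc. Japan Acad. Ser. A} 67 (1991).

\bibitem{at} T. Arbogast and A.L. Taicher, A linear degenerate elliptic equation arising from two-phase mixtures, {\em SIAM J. Numer. Anal.} 54 (2016).

\bibitem{biot} M.A. Biot, General theory of three-dimensional consolidation, {\em J. Appl. Phys.} 12 (1941).

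\bibitem{bcmw} L. Bociu, S. \v Cani\'c, B. Muha and J.T. Webster, Multilayered poroelasticity interacting with Stokes flow, {\em SIAM J. Math. Anal.} 53 (2021).

\bibitem{bgsw} L. Bociu, G. Guidoboni, R. Sacco and J.T. Webster, Analysis of nonlinear poro-elastic and poro-visco-elastic models, {\em Arch. Ration. Mech. Anal.} 222 (2016).

\bibitem{bmw} L. Bociu, B. Muha and J.T. Webster, Weak solutions in nonlinear poroelasticity with incompressible constituents, {\em Nonlinear Anal. Real World Appl.} 67 (2022), 103563; arXiv:2108.10977.

\bibitem{bw} L. Bociu and J.T. Webster, Nonlinear quasi-static poroelasticity, {\em J. Differential Equations} 296 (2021), 242--278.

\bibitem{bc} J.W. Both and C. Canc\`es, A global existence result on weakly coupled two-phase poromechanics, preprint.

\bibitem{cao} Y. Cao, S. Chen and A.J. Meir, Analysis and numerical approximations of equations of nonlinear poroelasticity, {\em Discrete Contin. Dyn. Syst. Ser. B} 18 (2013).

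\bibitem{crouzeix} M. Crouzeix, On an operator related to the convergence of Uzawa's algorithm for the Stokes equation, in {\em Computational Science for the 21st Century}, Wiley, 1997.

\bibitem{vdm} C.J. van Duijn and A. Mikeli\'c, Mathematical theory of nonlinear single-phase poroelasticity, {\em J. Nonlinear Sci.} 33 (2023).

\bibitem{gm} M. Giaquinta and L. Martinazzi, {\em An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{hewitt} D.R. Hewitt, J.S. Nijjer, M.G. Worster and J.A. Neufeld, Flow-induced compaction of a deformable porous medium, {\em Phys. Rev. E} 93 (2016).

\bibitem{hs} A. Hosseinkhan and R.E. Showalter, Semilinear degenerate Biot--Signorini system, {\em SIAM J. Math. Anal.} 55 (2023).

\bibitem{lepe} F. Lepe, G. Rivera, R. Ruiz-Baier and S. Villa-Fuentes, An augmented mixed finite element method for the Biot problem with nonlinear permeability, arXiv:2609.37618.

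\bibitem{ls} J.-L. Lions and G. Stampacchia, Variational inequalities, {\em Comm. Pure Appl. Math.} 20 (1967).

\bibitem{mikhlin} S.G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, {\em Russian Math. Surveys} 28 (1973).

\bibitem{ol} W.J.M. van Oosterhout and M. Liero, Finite-strain poro-visco-elasticity with degenerate mobility, {\em Z. Angew. Math. Mech.} 104 (2024).

\bibitem{pmc} K.H. Parker, R.V. Mehta and C.G. Caro, Steady flow in porous, elastically deformable materials, {\em J. Appl. Mech.} 54 (1987).

\bibitem{show} R.E. Showalter, Diffusion in poro-elastic media, {\em J. Math. Anal. Appl.} 251 (2000).

\bibitem{sn} I.Ja. \v Sne\u\i berg, Spectral properties of linear operators in interpolation families of Banach spaces, {\em Mat. Issled.} 9 (1974).

\end{thebibliography}

\end{document}
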